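\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.} }{\hfill$\lrcorner$\medskip}
\setenumerate{label=\textit{(\roman*)},itemsep=0pt}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\textsc{Independent Covering}}

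\title{Covering problems in graphs with no long claws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of \textsc{Weighted Set Cover} on instances whose incidence graph excludes a finite family of induced subgraphs. The problem is polynomial-time solvable if the family contains a disjoint union of paths and subdivided claws, and it is \textsf{NP}-hard otherwise. The same dichotomy holds for \textsc{Binary Polynomial Optimization}. It also holds for \textsc{Sat} and \textsc{Weighted MaxSat} when the restriction is placed on the literal--clause graph. To our knowledge, the polynomial cases were open already for $P_8$.

The algorithm builds on the \emph{carvers} of Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski [SODA 2024]. It never identifies the separators of the decomposition that it follows, and works with approximations that agree with one canonical solution. We construct such approximations from a bounded number of vertices, and we show that this number does not grow along the decomposition.
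\end{abstract}

\section{Introduction}

The \emph{incidence graph} of a set system is the bipartite graph that joins each set to its elements. Much of what is known about tractable cases of \textsc{Weighted Set Cover} can be phrased in terms of this graph. The classical example is that of totally balanced matrices~\cite{HKS}, whose incidence graphs have no induced cycles of length at least six. The same condition, called $\beta$-acyclicity, makes \textsc{MaxSat} tractable~\cite{BCM}. It also suffices for \textsc{Binary Polynomial Optimization}~\cite{DD}, where we minimize a multilinear polynomial over $\{0,1\}^n$ and the incidence graph joins each nonlinear monomial to its variables. A second family of algorithms applies when the incidence graph has bounded treewidth, or comes with a decomposition of bounded mim-width~\cite{CDD,STV}.

A systematic way to look for the limits of tractability is to forbid induced subgraphs. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{$\cF$-free} if it is $H$-free for all $H\in\cF$. We write $P_t$ for the path on $t$ vertices and $S_{a,b,c}$ for the subdivided claw with legs of lengths $a$, $b$, and $c$. Let $\cS$ be the class of graphs in which every component is a path or a subdivided claw. Alekseev~\cite{Alekseev} showed that \textsc{Independent Set} is \textsf{NP}-hard in $H$-free graphs whenever $H\notin\cS$. His subdivision argument applies equally to incidence graphs; see Lozin and Purcell~\cite{LP} for the case of \textsc{Sat}. This leaves the question of which graphs $H\in\cS$ make covering problems tractable.

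The positive answers known to us come from width parameters. Bipartite $S_{1,2,3}$-free graphs have bounded clique-width~\cite{Lozin}. Bipartite graphs that exclude both a member of $\cS$ and a biclique have bounded treewidth~\cite{LR}. This route does not reach $P_8$, because bipartite $P_8$-free graphs have unbounded mim-width~\cite{BHMPP}. They need not be $\beta$-acyclic either. Algorithms for the related \textsc{Hypergraph 2-Colorability} problem likewise stop at $P_7$-free incidence graphs~\cite{CS,JPP}.

More is known about \textsc{Maximum Weight Independent Set}. For every $H\in\cS$, it is solvable in quasi-polynomial time in $H$-free graphs~\cite{GLMPPR}, and in polynomial time if an induced biclique is excluded as well~\cite{CR}. Polynomial-time algorithms in dense classes were obtained using \emph{containers}~\cite{ACPRS} and their relaxation, \emph{carvers}~\cite{CMPPR}. The idea of these works is that a dynamic programming algorithm does not need to know its separators. An approximation is enough, provided that it treats the sought solution correctly. For independent sets, an approximation may delete any vertex outside the solution. For covering problems this is no longer so, as deleting an element also deletes the obligation to cover it.

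\subsection{Our contribution}

We answer the question above for every $H\in\cS$.

\paragraph*{A common generalization.}
An instance of \IC{} consists of a graph $G$, an independent set $Q\subseteq V(G)$ of \emph{demands}, and integer weights of arbitrary sign on $V(G)$. A \emph{solution} is an independent set $I$ such that every demand belongs to $I$ or has a neighbor in $I$. The task is to find a solution of minimum weight.

\begin{theorem}\label{thm:main}
For every $H\in\cS$, \IC{} is polynomial-time solvable in triangle-free $H$-free graphs.
\end{theorem}

\paragraph*{Three dichotomies.}
The \emph{literal--clause graph} of a CNF formula has a vertex for each literal and each clause. It joins every literal to its negation and to the clauses that contain it. We assume that no clause contains a literal together with its negation, so this graph is triangle-free.

\begin{theorem}\label{thm:dichotomy}
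Let $\cF$ be a finite family of graphs. Each of the following problems is polynomial-time solvable if $\cF\cap\cS\neq\emptyset$, and \textsf{NP}-hard otherwise:
\begin{enumerate}
\item \textsc{Weighted Set Cover} with an $\cF$-free incidence graph;
\item \textsc{Binary Polynomial Optimization} with an $\cF$-free incidence graph;
\item \textsc{Sat} and \textsc{Weighted MaxSat} with an $\cF$-free literal--clause graph.
\end{enumerate}
\end{theorem}

The hardness statements are routine, and the contribution is the algorithm. Its exponent depends on $H$, and we make no attempt to estimate it. Part \textit{(iii)} does not extend, by our methods, to the variable--clause graph; see Section~\ref{sec:conclusions}.

\subsection{Technical overview}

Perturb the weights so that the optimum solution $I$ is unique.

\paragraph{Approximate separators.}
Call a set $X$ \emph{closed} if it has no neighbor in $I$, and every demand adjacent to $X$ is covered by $I$ from outside $X$. Then $I\cap X$ is the unique optimum of the instance induced by $X$. Our table is indexed by the components of $G-D$, where $D$ ranges over sets defined by boundedly many vertices. An entry is updated by intersecting it with the solutions stored for another set $D'$. The components of $G-D'$ may stick out of the entry. This does no harm, since the optima of all closed sets are restrictions of the same $I$. This mechanism of overlapping states and consistent tie-breaking is the one introduced for carvers in~\cite{CMPPR}.

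\paragraph{Probes.}
There are two safe ways to delete vertices. We may delete the neighborhood of a vertex of $I$. We may also delete vertices that are neither demands nor members of $I$, provided that we can recognize them. We recognize them as the common neighbors of a few \emph{anchors}. We show that boundedly many such deletions destroy any family of small connected sets in which no large subfamily is pairwise anticomplete.

\paragraph{Frames.}
Repeating these deletions would use an unbounded number of vertices, so old deletions must be forgotten. In the analysis we follow a closed set $X$ whose neighborhood is divided among boundedly many \emph{guards}. Each guard comes with a connected \emph{body}, anticomplete to $X$, that is adjacent to its part of $N(X)$. The algorithm knows neither $X$ nor the bodies. The main step shows that, given $M$ guards with anticomplete bodies, we can split $X$ so that each piece needs at most $3M/4$ of them. The number of guards added in the process is independent of $M$.

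\paragraph{Other sources of ideas.}
Splitting the current boundary in order to keep it small is the argument of Robertson and Seymour for treewidth~\cite{RS}. Combining the minimax theorem with VC-dimension follows Bousquet, Lagoutte, and Thomass\'e~\cite{BLT}. Vertices that touch many short paths are central to the branching algorithm of~\cite{PPR}. Our Corollary~\ref{cor:packing} plays the role that a hitting lemma of Hajebi and Spirkl~\cite{HS} plays in biclique-free graphs. Separating by hitting short paths together with initial segments of long ones appears in~\cite{CR}. Lemma~\ref{lem:separator} is a triangle-free version of the extension of Gy\'arf\'as' path argument~\cite{Gyarfas} to long claws~\cite{MMNOPRS,BMNP}.

\subsection{Organization}

Section~\ref{sec:prelims} collects the tools, and Section~\ref{sec:dp} describes the algorithm. Probes are introduced in Section~\ref{sec:probes} and turned into guards in Section~\ref{sec:carving}. Section~\ref{sec:discard} shows how to discard guards. Section~\ref{sec:wrap} completes the proofs of both theorems, and Section~\ref{sec:conclusions} lists what remains open.

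\section{Preliminaries}\label{sec:prelims}

We identify vertex sets with the subgraphs they induce. For a set $X$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them; otherwise they \emph{touch}. A vertex is \emph{complete} to a set if it is adjacent to all of its members. We write $sS_{t,t,t}$ for the disjoint union of $s$ copies of $S_{t,t,t}$. Every $H\in\cS$ is an induced subgraph of $sS_{t,t,t}$ for some $s\geq1$ and $t\geq2$. A \emph{constant} is a number that depends only on $s$, $t$, and the parameters quantified in the statement at hand.

\subsection{Colorings and VC-dimension}

By the VC-dimension of a graph we mean that of its family of open neighborhoods. If it is at most $d$, then the neighborhoods leave at most $(m+1)^d$ traces on any $m$ vertices, by the Sauer--Shelah lemma.

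\begin{lemma}\label{lem:chi}
There are constants $\chi$ and $d\geq 1$ such that every triangle-free $sS_{t,t,t}$-free graph is $\chi$-colorable and has VC-dimension at most $d$.
\end{lemma}
\begin{proof}
Scott~\cite{Scott} proved that for every tree $T$, the graphs of bounded clique number with no induced subdivision of $T$ have bounded chromatic number. Apply this to the tree obtained from $sS_{t,t,t}$ by joining a new vertex to one leaf of each component.

Now suppose that a very large set is shattered, and take a monochromatic subset $U$ of it of large size $m$. Some color class leaves at least $2^m/\chi$ traces on $U$, so it shatters a large subset $U'\subseteq U$. Vertices with a nonempty trace lie outside $U$. In the bipartite graph $sS_{t,t,t}$, all neighborhoods are nonempty and distinct. We can therefore find an induced copy of it with one side in $U'$ and the other in that color class, a contradiction.
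\end{proof}

From now on $G$ is such a graph, and we fix a proper $\chi$-coloring of it. The algorithm does not use this coloring. We also fix
\[ N_0=9t^3d+3. \]

We use the $\eps$-net theorem~\cite{HW}: in a finite probability space, a set system of bounded VC-dimension whose members all have probability at least $\eps$ has a transversal of size bounded in terms of $\eps$ and the dimension. We also use two results of Matou\v{s}ek~\cite{Matousek}. Set systems with dual shatter function $o(m^k)$ have fractional Helly number $k$, and they satisfy a $(p,k)$-theorem for every $p\geq k$. For the sets $N(x)\cap R$ we may take $k=d+1$, which gives the following.

\begin{theorem}[\cite{Matousek}]\label{thm:matousek}
For every $\alpha>0$ and $p>d$ there are constants $\eps_0(\alpha)>0$ and $h(p)$ such that the following holds for every $R\subseteq V(G)$.
\begin{enumerate}
\item Let $x$ be a random vertex with $\Pr[x\in N(v)]\leq\eps_0(\alpha)$ for all $v\in R$. Then $d+1$ independent copies of $x$ have a common neighbor in $R$ with probability at most $\alpha$.
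\item Suppose that every vertex of a set $A$ has a neighbor in $R$. Then either $A$ is dominated by at most $h(p)$ vertices of $R$, or $A$ contains $p$ vertices such that every vertex of $R$ is adjacent to at most $d$ of them.
\end{enumerate}
\end{theorem}

Part \textit{(i)} is the fractional Helly theorem applied to a long sequence of samples. The constants are uniform in $G$ and $R$, as one sees by applying the cited results to the disjoint union of all the set systems involved.

\subsection{Graphs with no long claws}\label{sec:claws}

In this subsection $G$ is triangle-free and $S_{t,t,t}$-free. For a set $O$, an \emph{$O$-tail} is the vertex set of an induced path $u_1\dots u_t$ outside $O$ in which $u_1$ is the only vertex with a neighbor in $O$. When $O=\{v\}$ we speak of a $v$-tail.

\begin{observation}\label{obs:tails}
No three $v$-tails are pairwise anticomplete. If a connected set $Y$ touches $v$ and contains no $v$-tail, then every vertex of $Y$ is at distance less than $t$ from $v$ in $G[Y\cup\{v\}]$.
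\end{observation}

The first statement extends to sets of bounded radius.

\begin{lemma}\label{lem:arms}
For every $\rho$ there is a constant $K(\rho)$ such that if $G[O]$ has radius at most $\rho$, then there are fewer than $K(\rho)$ pairwise anticomplete $O$-tails.
\end{lemma}
\begin{proof}
Put $K(0)=3$ and $K(\rho)=(3\chi+1)K(\rho-1)$. Let $O'$ be the ball of radius $\rho-1$ around a center of $G[O]$, and consider pairwise anticomplete $O$-tails. Those with a neighbor in $O'$ are $O'$-tails, so there are fewer than $K(\rho-1)$ of them.

For each remaining tail $R_j$, pick a neighbor $o_j\in O\setminus O'$ of its first vertex. By Observation~\ref{obs:tails}, $o_j$ has a neighbor in at most one other tail. A digraph with out-degrees at most one is $3$-colorable. Hence we can keep a $1/(3\chi)$ fraction of these tails so that the vertices $o_j$ have the same color and each of them touches only its own tail. Prepend $o_j$ to $R_j$ and remove the last vertex. This gives pairwise anticomplete $O'$-tails, and the bound follows by induction.
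\end{proof}

\begin{lemma}\label{lem:biclique}
Let $A$ be an independent set of $N_0$ vertices. Let $Y_1,\dots,Y_k$ be pairwise anticomplete connected sets disjoint from $A$. Suppose that every $a\in A$ has a neighbor in every $Y_j$, and that every vertex of every $Y_j$ has at most $d$ neighbors in $A$. Then $k<2N_0+3t$.
\end{lemma}
\begin{proof}
Suppose not. For each $a\in A$, at most two of the sets contain an $a$-tail. So there are $3t$ sets that contain no $a$-tail for any $a\in A$, and we assign them bijectively to the edges of $S_{t,t,t}$. For each such set $Y$ and distinct $a,a'\in A$, fix a shortest $a$--$a'$ path with interior in $Y$. Its interior has fewer than $t$ vertices, and thus fewer than $td$ neighbors in $A$.

Map the vertices of $S_{t,t,t}$ to $A$ by a uniformly random injection, and realize every edge by the fixed path in its own set. The interior of some path has a neighbor among the other $3t-1$ images with probability at most $(3t)^2td/(N_0-2)<1$. So some injection gives an induced subdivision of $S_{t,t,t}$, a contradiction.
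\end{proof}

\begin{lemma}\label{lem:dominate}
For every $\eps>0$ there are constants $h$ and $M_0$ with the following property. Let $B_1,\dots,B_M$, where $M\geq M_0$, be pairwise anticomplete connected sets. Let $W$ be an independent set disjoint from them, each of whose vertices has neighbors in at least $\eps M$ of the sets. Then $W$ is dominated by at most $h$ vertices of $\bigcup_i B_i$.
\end{lemma}
\begin{proof}
Let $p=\lceil 2N_0/\eps\rceil$. By Theorem~\ref{thm:matousek}\textit{(ii)}, we may assume that $W$ contains $p$ vertices such that every vertex of $\bigcup_iB_i$ is adjacent to at most $d$ of them. By double counting, at least $\eps M/2$ of the sets $B_i$ are adjacent to at least $N_0$ of these $p$ vertices. So at least $\eps M/\big(2\binom{p}{N_0}\big)$ sets are adjacent to the same $N_0$ vertices. For large $M$ this contradicts Lemma~\ref{lem:biclique}.
\end{proof}

\begin{lemma}\label{lem:separator}
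Let $G'$ be an induced subgraph of $G$ with nonnegative vertex masses. There is a set $P\subseteq V(G')$ with $|P|\leq 3t+2$ such that every component of $G'-N[P]$ has at most half of the total mass.
\end{lemma}
\begin{proof}
Call a set \emph{big} if it has more than half of the mass. We may assume that $G'$ has a big component. Gy\'arf\'as' construction gives an induced path $q_1\dots q_k$ such that $G'-N[\{q_1,\dots,q_k\}]$ has no big component. Moreover, if $k>1$, then $G'-N[\{q_1,\dots,q_{k-1}\}]$ has a big component $C$ in which $q_k$ has a neighbor. (Start in the big component of $G'$, and keep extending the path by a vertex of the previous big component that is adjacent to the last vertex and to the current big component.) If $k\leq3t+2$, we take the whole path.

Otherwise let $j=k-t-2$, and put
\[ R_1=\{q_1,\dots,q_j\},\qquad R_2=\{q_{j+2},\dots,q_k\},\qquad P=\{q_1,\dots,q_t\}\cup\{q_{j-t+1},\dots,q_k\}. \]
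Suppose that $G'-N[P]$ has a big component $Y$. Then $Y$ meets $C$ and touches $R_1$. The set $R_2\cup C\cup Y$ is connected, and $R_2\cup C$ is anticomplete to $R_1$. Take a shortest path $R$ in this set from $q_{j+2}$ to a vertex $v$ with a neighbor in $R_1$. Then $v\in Y$, and $R$ begins with all $t+1$ vertices of $R_2$.

The neighbors of $v$ in $R_1$ lie among $q_{t+1},\dots,q_{j-t}$. If there is exactly one, it is the center of an induced $S_{t,t,t}$ in $R_1\cup R$. If there are several, the first and the last are nonadjacent because $G$ is triangle-free, and $v$ is such a center. Both cases are impossible.
\end{proof}

\section{Dynamic programming}\label{sec:dp}

\subsection{The canonical solution}

We first \emph{normalize} the instance. Attach to every non-demand vertex a new pendant demand of weight $0$. This preserves the optimum, triangle-freeness, and the independence of $Q$. It turns an $sS_{t,t,t}$-free graph into an $sS_{t+1,t+1,t+1}$-free one, so we increase $t$ by one. Every solution is now a maximal independent set. Next, replace the weight $w(v_i)$ of the $i$-th of the $n$ vertices by $2^nw(v_i)+2^{i-1}$. Distinct sets now have distinct weights. Throughout, $I$ is the unique optimum solution.

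\begin{definition}
A set $X$ is \emph{closed} if $N(X)\cap I=\emptyset$ and every demand in $N(X)$ has a neighbor in $I\setminus X$. A set $D$ is \emph{safe for $X$} if $D\cap X\cap I=\emptyset$ and every demand in $D\cap X$ has a neighbor $y\in I$ with $N(y)\subseteq D$.
\end{definition}

A union of sets that are safe for $X$ is safe for $X$, and also for every subset of $X$. We call the sets $\{y\}$ with $y\in I$ \emph{trivial}. A \emph{local solution} for $X$ is a solution of the instance $(G[X],Q\cap X)$.

\begin{lemma}\label{lem:closed}
Let $X$ be closed.
\begin{enumerate}
\item Every vertex of $X\setminus I$ has a neighbor in $I\cap X$, and $I\cap X$ is the unique lightest local solution for $X$.
\item If $D$ is safe for $X$, then every component of $X\setminus D$ is closed or trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement of \textit{(i)} holds because $I$ is maximal and avoids $N(X)$. In particular, $I\cap X$ is a local solution. If $S$ is any local solution, then $(I\setminus X)\cup S$ is a solution, because the demands in $N(X)$ remain covered. The uniqueness of $I$ gives the rest.

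For \textit{(ii)}, let $Y$ be a nontrivial component. Then $N(Y)\subseteq N(X)\cup(D\cap X)$, so $N(Y)$ avoids $I$. A demand in $N(X)$ has a neighbor in $I\setminus X$. A demand in $D\cap X$ has a neighbor $y\in I$ with $N(y)\subseteq D$, and $y\in Y$ would force $Y=\{y\}$.
\end{proof}

\subsection{The algorithm}

A \emph{basic set} is the common neighborhood of a nonempty set of at most $N_0$ vertices. Let $\cD_k$ be the family of unions of at most $k$ basic sets, including $\emptyset$. Let $\cC_k$ be the family of all components of the graphs $G-D$ with $D\in\cD_k$. We work with a constant $k^*$ chosen in Section~\ref{sec:wrap}, and write $\cD=\cD_{k^*}$ and $\cC=\cC_{k^*}$. Both families have polynomial size.

The algorithm stores a local solution $\Tab[C]$ for every $C\in\cC$. If $|C|=1$, then $\Tab[C]=C$ at all times. Otherwise we start with $\Tab[C]=Q\cap C$. We then perform $|\cC|$ rounds. In each round, for every $C\in\cC$ with $|C|>1$ and every $D\in\cD$, we form the set
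\[ C\cap\bigcup\{\Tab[C'] : C'\text{ is a component of }G-D\}. \]
If it is a local solution for $C$ and is lighter than $\Tab[C]$, it replaces $\Tab[C]$. The output is the union of the entries of the components of $G$. This takes polynomial time.

Define the \emph{settled} members of $\cC$ inductively. Trivial members are settled. A closed $C\in\cC$ is settled if there is $D\in\cD$, disjoint from $I\cap C$, such that every component of $G-D$ that meets $C$ is settled. These components need not be contained in $C$.

\begin{lemma}\label{lem:settled}
At the end of the algorithm, $\Tab[C]=I\cap C$ for every settled $C$.
\end{lemma}
\begin{proof}
This is clear for trivial sets, and a closed singleton is trivial. Suppose that $D$ witnesses that $C$ is settled, and that the components of $G-D$ that meet $C$ have correct entries. Then the set formed from $C$ and $D$ in the next round is $I\cap C$. By Lemma~\ref{lem:closed}\textit{(i)}, it is stored and never replaced. The inductive definition stabilizes within $|\cC|$ steps.
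\end{proof}

\subsection{Frames}

The following notions are used only in the analysis. They depend on a constant $c\geq1$, which is also fixed in Section~\ref{sec:wrap}.

\begin{definition}
A \emph{guard} for a set $X$ is a pair $(B,W)$, labelled with a color, such that:
\begin{enumerate}
\item the \emph{body} $B$ is connected and anticomplete to $X$;
\item $W\subseteq N(B)$, and all vertices of $W$ have the color of the guard;
\item $W$ is contained in a set from $\cD_c$ that is safe for $X$.
\end{enumerate}
We say that it \emph{guards} the vertices of $W$. A \emph{frame} is a pair $(X,\cG)$, where $X$ is a connected closed set and $\cG$ is a list of guards for $X$ that together guard $N(X)$. We require that any two guards whose bodies both have more than one vertex have either anticomplete bodies, or the same body and different colors.
\end{definition}

If a vertex $p$ is anticomplete to $X$, then $N(p)$ is disjoint from $X$, and hence safe for it. To \emph{add the terminal $p$} is to add the $\chi$ guards with body $\{p\}$ that guard the color classes of $N(p)$.

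A frame $(X',\cG')$ \emph{extends} $(X,\cG)$ if $X'\subseteq X$, the list $\cG'$ contains $\cG$, and every vertex of $N(X')\cap X$ is guarded by a new guard. This relation is transitive. A frame $(X,\cG)$ is \emph{solved} if every closed $C\in\cC$ with $C\subseteq X$ is settled.

Let $\cR$ be a family of frames. A connected set $C$ is \emph{$0$-reducible} to $\cR$ if it is trivial or is contained in $X'$ for some $(X',\cG')\in\cR$. It is \emph{$(h+1)$-reducible} to $\cR$ if some $D\in\cD_c$ is safe for $C$ and all components of $C\setminus D$ are $h$-reducible to $\cR$. A connected subset of an $h$-reducible set is $h$-reducible. It follows that reductions compose, with the values of $h$ adding up.

\begin{lemma}\label{lem:solved}
Let $(X,\cG)$ be a frame with $|\cG|\leq m$, and suppose that $X$ is $h$-reducible to a family of solved frames. If $k^*\geq(m+h)c$, then $(X,\cG)$ is solved.
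\end{lemma}
\begin{proof}
We first show, by induction on $j$, that a closed $C\in\cC_k$ that is $j$-reducible to solved frames is settled whenever $k+jc\leq k^*$. The case $j=0$ is immediate. Otherwise let $C$ be a component of $G-D_C$ with $D_C\in\cD_k$, and let $D$ be the first set of the reduction. The components of $G-(D_C\cup D)$ that meet $C$ are the components of $C\setminus D$. They belong to $\cC_{k+c}$ and are closed or trivial, so they are settled. Hence so is $C$.

Let $D_X\in\cD_{mc}$ be the union of the safe sets provided by the guards. It contains $N(X)$, so the components of $G-D_X$ that meet $X$ are the components of $X\setminus D_X$. These are closed or trivial, and they are $h$-reducible, so they are settled. Now $D_X$ witnesses that every closed $C\in\cC$ with $C\subseteq X$ is settled.
\end{proof}

\section{Probes}\label{sec:probes}

This section uses only the bounds of Lemma~\ref{lem:chi}. Call a vertex \emph{rigid} if it belongs to $I\cup Q$.

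\begin{definition}
Let $X$ be closed. A \emph{probe} in $X$ is a pair $(Z,A)$ with $Z\subseteq I\cap X$ and $A\subseteq X\setminus I$ that satisfies the following. Either $A=\emptyset$, or $A$ is an independent set of $N_0$ vertices and every rigid vertex of $X\setminus N(Z)$ has at most $d$ neighbors in $A$.

The probe \emph{marks} the vertices of $N(Z)$ and, if $A\neq\emptyset$, the vertices complete to $A$. It \emph{hits} a set if it marks one of its vertices. An \emph{$h$-kit} is a set of at most $h$ probes, each with $|Z|\leq h$.
\end{definition}

Since $N_0>d$, every marked vertex of $X$ lies in $N(Z)$ or is not rigid. So the set of marked vertices is safe for $X$.

\begin{lemma}\label{lem:sweep}
For all $\ell$ and $\gamma>0$ there are constants $h$ and $\gamma'>0$ with the following property. Let $X$ be closed, and let $W$ be an independent set. Let $(\cF_\tau)_{\tau\in E}$ be a nonempty finite collection of nonempty families of connected subsets of $X\cup W$, each subset having between $2$ and $\ell$ vertices.

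Suppose that for every choice of distributions $\nu_\tau$ on $\cF_\tau$, two independent samples from the average of the $\nu_\tau$ touch with probability at least $\gamma$. Then there is an $h$-kit in $X$ that hits all members of $\cF_\tau$ for at least $\gamma'|E|$ indices $\tau$.
\end{lemma}
\begin{proof}
We first find a single probe for a given distribution.

\begin{claim}
There are constants $h_0$ and $\gamma'>0$ such that for every average $\nu$ as in the statement, some probe with $|Z|\leq h_0$ hits a sample from $\nu$ with probability at least $2\gamma'$.
\end{claim}
\begin{claimproof}
Let $O$ and $O'$ be independent samples. Both meet $X$, since $W$ is independent. Let $x$ be a uniformly random vertex of $O'\cap X$. If $O$ and $O'$ touch, then some edge joins them, because they are connected and have at least two vertices. This edge has an end in $X$. By symmetry, $x$ has a neighbor in $O$ with probability at least $\gamma/(2\ell)$. So there are a color $i$ and a choice of a vertex $v(O)\in O$ for each $O$ such that
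\[ \Pr[x\text{ has color }i\text{ and is adjacent to }v(O)]\geq\gamma_1:=\frac{\gamma}{2\ell^2\chi}. \]
Let $x_1,\dots,x_{N_0}$ be independent copies of $x$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Pr[\text{all }x_j\text{ have color }i\text{ and are adjacent to }v(O)]\geq\gamma_1^{N_0}.
\end{equation}
Choose $\alpha>0$ and then $0<\eps\leq\eps_0(\alpha)$ so that $N_0^2\eps+\binom{N_0}{d+1}\alpha\leq\gamma_1^{N_0}/2$.

If some $y\in I\cap X$ has a neighbor in $O$ with probability at least $\eps$, we take the probe $(\{y\},\emptyset)$. Assume that this is not the case. Then $\Pr[x\in N[y]]<\eps$ for all $y\in I\cap X$; here we use that $O'$ contains a neighbor of each of its vertices. By Lemma~\ref{lem:closed}\textit{(i)}, it follows that $x$ takes no value with probability $\eps$ or more.

Let $Q'$ be the set of demands $q\in X$ with $\Pr[x\in N(q)]\geq\eps$. It is disjoint from $I$, so each of its members has a neighbor in $I\cap X$. Apply Theorem~\ref{thm:matousek}\textit{(ii)} to $Q'$, with $R=I\cap X$ and $p=\lceil2N_0/\eps\rceil$.

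Suppose that we obtain $p$ demands such that every vertex of $I\cap X$ is adjacent to at most $d$ of them. With probability at least $\eps/2$, the vertex $x$ is adjacent to at least $N_0$ of them. So $x$ is complete to some fixed set $A$ of $N_0$ of them with probability at least $\eps/\big(2\binom{p}{N_0}\big)$. As $Q$ is independent, $(\emptyset,A)$ is a probe. It hits $O'$ with at least this probability.

Otherwise we obtain a set $Z\subseteq I\cap X$ of at most $h(p)$ vertices that dominates $Q'$. Every rigid $v\in X\setminus N(Z)$ now satisfies $\Pr[x\in N(v)]<\eps$. Call the tuple $(x_1,\dots,x_{N_0})$ \emph{bad} if it has a repeated entry, or if some such $v$ is adjacent to more than $d$ entries. By Theorem~\ref{thm:matousek}\textit{(i)}, it is bad with probability at most $\gamma_1^{N_0}/2$. By \eqref{eq:jensen}, some fixed monochromatic tuple that is not bad is complete to $v(O)$ with probability at least $\gamma_1^{N_0}/2$. Let $A$ be its set of entries. If $A$ contains a vertex $y\in I$, we take the probe $(\{y\},\emptyset)$. Otherwise we take $(Z,A)$.
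\end{claimproof}

Consider the zero-sum game in which one player picks a probe with $|Z|\leq h_0$, the other picks one member of each family $\cF_\tau$, and the payoff is the fraction of the chosen members that are hit. By the claim and the minimax theorem, there is a distribution $\pi$ on probes with
\[ \frac1{|E|}\sum_{\tau\in E}\ \min_{O\in\cF_\tau}\pi(\text{the probe hits }O)\geq2\gamma'. \]
So the minimum is at least $\gamma'$ for at least $\gamma'|E|$ indices $\tau$.

Any $k$ probes involve at most $k(h_0+N_0)$ vertices. Which of them hit $O$ is determined by the traces that the at most $\ell$ vertices of $O$ leave on these vertices. The number of possibilities is therefore polynomial in $k$. Hence the sets of probes that hit the individual members $O$ form a system of bounded VC-dimension. The $\eps$-net theorem gives the required kit.
\end{proof}

\begin{corollary}\label{cor:packing}
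For all $\ell$ and $p\geq2$ there is a constant $h$ with the following property. Let $X$ be closed, and let $\cF$ be a family of connected subsets of $X$, each having between $2$ and $\ell$ vertices. If no $p$ members of $\cF$ are pairwise anticomplete, then some $h$-kit in $X$ hits all members of $\cF$.
\end{corollary}
\begin{proof}
Among any $p$ samples from a distribution on $\cF$, some two touch. So Lemma~\ref{lem:sweep} applies with $|E|=1$ and $\gamma=1/\binom p2$.
\end{proof}

\section{Carving out the anchors}\label{sec:carving}

In this section and the next, $G$ is $S_{t,t,t}$-free. The vertices marked by a kit can be deleted safely, but to obtain a frame we also need bodies that guard them. A vertex of $A$ would do, if it were anticomplete to the piece under consideration. We arrange this by a second round of deletions, which are in turn guarded by the component that contains this vertex.

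\begin{lemma}\label{lem:carve}
For every $h$ there are constants $c(h)$ and $m(h)$ such that the following holds whenever $c\geq c(h)$. Let $(X,\cG)$ be a frame, and fix an $h$-kit in $X$. Then $X$ is $1$-reducible to a family of frames $(X',\cG')$ such that:
\begin{enumerate}
\item $(X',\cG')$ extends $(X,\cG)$ and has at most $m(h)$ new guards;
\item $X'$ contains no vertex marked by the kit, and every marked vertex of $N(X')$ is guarded by a new guard.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a set $D$. For each probe $(Z,A)$ of the kit we put $N(Z)$ into $D$. If $A\neq\emptyset$, we also put into $D$ the following sets.
\begin{enumerate}[label=(\alph*)]
\item The set $N(y_a)$ for each $a\in A$, where $y_a\in I\cap X$ is a neighbor of $a$. Thus $A\subseteq D$.
\item The set of vertices with more than $d$ neighbors in $A$.
\item For each $a\in A$, the vertices marked by a kit that hits all $a$-tails contained in $X$.
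\item The vertices marked by a kit that hits every connected set $Y\subseteq X\setminus A$ with the following properties: $|Y|\leq N_0t$, every $a\in A$ has a neighbor in $Y$, and every vertex of $Y$ has at most $d$ neighbors in $A$.
\end{enumerate}
The kits in (c) and (d) exist by Corollary~\ref{cor:packing}, together with Observation~\ref{obs:tails} and Lemma~\ref{lem:biclique}, respectively. The sets in (d) have at least two vertices because $N_0>d$.

The set $D$ is a union of a constant number $c(h)$ of basic sets. Let $Z^*\subseteq I\cap X$ consist of the vertices $y_a$ and the first coordinates of all the probes used. Then $Z^*$ has constant size and $N(Z^*)\subseteq D$. Every rigid vertex of $D\cap X$ lies in $N(Z^*)$. So $D$ is safe for $X$.

Let $Y$ be a nontrivial component of $X\setminus D$. It is anticomplete to $Z^*$.

\begin{claim}
For each probe $(Z,A)$ of the given kit with $A\neq\emptyset$, some vertex $a_A\in A$ is anticomplete to $Y$.
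\end{claim}
\begin{claimproof}
By (a), $Y$ is disjoint from $A$. Suppose that every $a\in A$ has a neighbor in $Y$, and fix $u\in Y$. By (c) and Observation~\ref{obs:tails}, for each $a$ there is a path in $Y$ with fewer than $t$ vertices from $u$ to a neighbor of $a$. By (b), the union of these paths is one of the sets in (d). But it avoids $D$, a contradiction.
\end{claimproof}

Let $B_1,\dots,B_k$, where $k\leq h$, be the components of $X\setminus N[Y]$ that contain a vertex $a_A$. Let $X'$ be the component of $X\setminus N[Z^*\cup B_1\cup\dots\cup B_k]$ that contains $Y$. For every $j$ we have $N(B_j)\cap X\subseteq N(Y)\cap X\subseteq D$. Hence $N(X')\cap X\subseteq D$. This set avoids $I$, and its demands have neighbors in $Z^*$, which is disjoint from $X'$. As $X$ is closed, so is $X'$.

Keep all guards of $\cG$. Add all vertices of $Z^*$ and all vertices $a_A$ as terminals. For each $j$ and each color, add a guard with body $B_j$ that guards the vertices of that color in $N(B_j)\cap D$. The sets $B_j$ are pairwise anticomplete. They lie in $X$, so they are anticomplete to all older bodies. We thus obtain a frame that extends $(X,\cG)$ and has constantly many new guards. Every vertex marked by the given kit is adjacent to one of the new terminals, which proves \textit{(ii)}.
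\end{proof}

\section{Discarding guards}\label{sec:discard}

We now prove the main technical statement. The important point is that $m'$ does not depend on $M$.

\begin{proposition}\label{prop:discard}
There are constants $c_0$, $h$, $m'$, and $M_0$ such that the following holds for all $c\geq c_0$ and $M\geq M_0$. Let $(X,\cG)$ be a frame, and let $(B_1,W_1),\dots,(B_M,W_M)$ be guards in $\cG$ that have the same color and pairwise anticomplete bodies. Then $X$ is $h$-reducible to a family of frames $(X',\cG')$ with $X'\subseteq X$ and $|\cG'|\leq|\cG|+m'-M/4$.
\end{proposition}
\begin{proof}
Call these $M$ guards \emph{chosen}. Let $F=(X_F,\cG_F)$ be a frame that extends $(X,\cG)$. A vertex of $N(X_F)$ is \emph{active} in $F$ if it is guarded only by chosen guards. The active vertices have the same color, so they form an independent set, and they lie outside all bodies. Let $H_F$ be the subgraph induced by $X_F$ and the active vertices. If $F'$ extends $F$, then every vertex active in $F'$ is active in $F$, and so $H_{F'}$ is an induced subgraph of $H_F$.

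A chosen guard whose body has no active neighbor can be removed from the frame, and all such guards can be removed at once. It therefore suffices to reduce $X$, in constantly many steps and with constantly many new guards, to extensions in which at most $3M/4$ of the sets $B_i$ have an active neighbor.

Let $K=K(t)$ be as in Lemma~\ref{lem:arms}, and put
\[ \delta=(3/4)^K,\qquad \ell=Kt+1,\qquad p_0=\Big(\frac{\delta}{2K}\Big)^{\ell}. \]
Choose $\gamma,\eps>0$ small, and then $M_0$ large, so that Lemma~\ref{lem:dominate} applies with $\eps$ and
\begin{equation}\label{eq:constants}
\ell^2\gamma+K\ell^3\eps+\frac{(K\ell)^2}{M_0}<p_0,\qquad (3t+2)\max\Big(\eps,\frac1{M_0}\Big)\leq\frac14.
\end{equation}

\medskip\noindent\textbf{Step 1. Active vertices that are adjacent to many bodies.}
By Lemma~\ref{lem:dominate}, constantly many vertices of $\bigcup_iB_i$ dominate all active vertices that have neighbors in at least $\eps M$ of the sets $B_i$. These vertices are anticomplete to $X$, and we add them as terminals. In the resulting frame, and in all its extensions,
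\begin{equation}\label{eq:light}
\text{every vertex of $H_F$ has neighbors in fewer than $\eps M$ of the sets $B_i$.}
\end{equation}

\noindent\textbf{Step 2. Balls that are adjacent to many bodies.}
A \emph{bouquet} in $F$ for a tuple $\tau\in[M]^K$ is a set $O\subseteq V(H_F)$ such that $2\leq|O|\leq\ell$, the graph $G[O]$ has radius at most $t$, and $O$ has a neighbor in $B_i$ for every entry $i$ of $\tau$. Let $E_F$ be the set of tuples that have a bouquet. It is invariant under permuting coordinates, and it can only shrink when we pass to an extension.

\begin{claim}\label{cl:touch}
Suppose that $|E_F|\geq\delta M^K$, and let $\nu_\tau$ be a distribution on the bouquets for $\tau$, for each $\tau\in E_F$. Then two independent samples from the average of the $\nu_\tau$ touch with probability at least $\gamma$.
\end{claim}
\begin{claimproof}
Suppose not. As long as some index occurs in at least one but fewer than $\delta M^{K-1}/2$ of the remaining tuples, delete all tuples that contain it. This leaves a set $E^*\subseteq E_F$ of at least $\delta M^K/2$ tuples that is invariant under permuting coordinates. Every index that occurs in $E^*$ is the first entry of at least $\delta M^{K-1}/(2K)$ of its tuples.

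Take formal positions $a_{k,j}$ for $k\in[K]$ and $0\leq j\leq t$. Form the tuple $\tau_0=(a_{1,0},\dots,a_{K,0})$. For $k\in[K]$ and $j\in[t]$, form a tuple $\tau_{k,j}$ that begins with $a_{k,j-1},a_{k,j}$ and continues with $K-2$ further positions used nowhere else. There are $\ell$ tuples and at most $K\ell$ positions. Assign to each position an independent uniform index from $[M]$, and write $B(a)$ for the body whose index is assigned to $a$. Exposing the tuples one at a time, we see that all of them lie in $E^*$ with probability at least $p_0$.

For each tuple that lies in $E_F$, draw a bouquet from its distribution, independently of the others. Denote the bouquets by $O_0$ and $O_{k,j}$. Consider the following events.
\begin{itemize}
\item The bouquets of two tuples with no common position touch. This has probability at most $\ell^2\gamma$.
\item A bouquet has a neighbor in $B(a)$ for a position $a$ outside its tuple. By \eqref{eq:light}, this has probability at most $\ell\cdot K\ell\cdot\ell\eps$.
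\item Two positions receive the same index. This has probability at most $(K\ell)^2/M$.
\end{itemize}
By \eqref{eq:constants}, there is an outcome in which all bouquets are defined and none of these events occurs.

Put $L_{k,0}=O_0$, and $L_{k,j}=B(a_{k,j-1})\cup O_{k,j}$ for $j\in[t]$. These sets are connected. For a fixed $k$, the sets $L_{k,j}$ and $L_{k,j'}$ touch if and only if $|j-j'|\leq1$. A vertex of $B(a_{k,t-1})$ belongs to $L_{k,t}$ and to no earlier set, so it is at distance at least $t$ from $O_0$ in $\bigcup_{j\geq0}L_{k,j}$. A shortest path from $O_0$ to this vertex yields an $O_0$-tail inside $\bigcup_{j\geq1}L_{k,j}$. These last unions are pairwise anticomplete for different $k$. We have found $K$ pairwise anticomplete $O_0$-tails, contrary to Lemma~\ref{lem:arms}.
\end{claimproof}

As long as $|E_F|\geq\delta M^K$, Claim~\ref{cl:touch} allows us to apply Lemma~\ref{lem:sweep} to the families of bouquets, with $W$ the set of active vertices. We obtain a kit that hits all bouquets for at least $\gamma'|E_F|$ tuples, and we apply Lemma~\ref{lem:carve} to it. For each resulting frame $F'$, the graph $H_{F'}$ contains no marked vertex. Hence $|E_{F'}|\leq(1-\gamma')|E_F|$. After constantly many rounds, $X$ is reduced to frames $F$ with $|E_F|<\delta M^K$. In such a frame,
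\begin{equation}\label{eq:balls}
\text{every ball of radius $t$ in $H_F$ has neighbors in fewer than $3M/4$ of the sets $B_i$.}
\end{equation}
Indeed, otherwise every $K$-tuple of these indices would have a bouquet, formed by $K$ shortest paths from the center of the ball. (If these paths consist of the center alone, then the center is active, and we add one of its neighbors in $X_F$.) There would be at least $\delta M^K$ such tuples.

\medskip\noindent\textbf{Step 3. A balanced separation.}
Fix a frame $F$ that satisfies \eqref{eq:light} and \eqref{eq:balls}. Let $G'$ be the subgraph induced by $V(H_F)\cup\bigcup_iB_i$. Give mass $1$ to one vertex of each $B_i$, and mass $0$ to all other vertices. Let $P$ be the set given by Lemma~\ref{lem:separator}. By Observation~\ref{obs:tails} and Corollary~\ref{cor:packing}, a kit of constant size hits all $p$-tails contained in $X_F$, for all $p\in P$. Apply Lemma~\ref{lem:carve} to this kit, and let $F'=(X',\cG')$ be one of the resulting frames. Then $X'$ contains no $p$-tail for any $p\in P$.

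\medskip\noindent\textbf{Case 1. The set $X'$ touches some $p\in P$.}
The bodies are anticomplete to $X'$, so $p\in V(H_F)$. By Observation~\ref{obs:tails}, every vertex active in $F'$ is within distance $t$ of $p$ in $H_F$. By \eqref{eq:balls}, fewer than $3M/4$ of the sets $B_i$ have an active neighbor.

\medskip\noindent\textbf{Case 2. The set $X'$ is anticomplete to $P$.}
Add the vertices of $P$ as terminals. Now no active vertex lies in $N[P]$. So $X'$ and all active vertices lie in one component $Y$ of $G'-N[P]$. A set $B_i$ with an active neighbor either meets $N[P]$ or is contained in $Y$. At most $M/2$ of the sets are contained in $Y$.

If $p\in P$ lies in some $B_i$, then $N[p]$ meets no other chosen body. Otherwise $p\in V(H_F)$, and $N[p]$ meets fewer than $\eps M$ of them by \eqref{eq:light}. By \eqref{eq:constants}, at most $M/4$ of the sets $B_i$ meet $N[P]$. In total, at most $3M/4$ of them have an active neighbor.

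\medskip
The sizes of all kits, the number of applications of Lemma~\ref{lem:carve}, and the number of added terminals are bounded independently of $M$ and $c$. This determines $c_0$, $h$, and $m'$.
\end{proof}

\section{Wrap up}\label{sec:wrap}

We first deal with a single claw.

\begin{theorem}\label{thm:single}
For every $t$, \IC{} is polynomial-time solvable in triangle-free $S_{t,t,t}$-free graphs.
\end{theorem}
\begin{proof}
Normalize the instance, and take the constants of Proposition~\ref{prop:discard}, where we may assume that $h\geq1$. Put
\[ c=c_0,\qquad M=\max(M_0,4m'+1),\qquad m=2\chi^2M+\chi,\qquad k^*=(m+h)c. \]
We show that every frame $(X,\cG)$ with $|\cG|\leq m$ is solved, by induction on the pair $(|X|,|\cG|)$ in lexicographic order. By Lemma~\ref{lem:solved}, it suffices to show that $X$ is $h$-reducible to smaller frames with at most $m$ guards.

Suppose first that $|\cG|\leq m-\chi$. Pick $y\in I\cap X$. The set $N(y)$ is safe for $X$. Every nontrivial component of $X\setminus N(y)$ is closed, smaller than $X$, and anticomplete to $y$. It forms a frame with the guards of $\cG$ and the terminal $y$, as required.

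Now suppose that $|\cG|>2\chi^2M$. If two guards have the same color and the same body $\{p\}$, replace them by one guard that guards all vertices of that color in $N(p)$. This gives a smaller frame on the same set $X$. Otherwise, consider a color shared by more than $2\chi M$ guards. Either at least $\chi M$ of their bodies have more than one vertex, and these are pairwise anticomplete. Or at least $\chi M$ of their bodies are distinct single vertices, and $M$ of these have the same color, so they are pairwise nonadjacent. In both cases Proposition~\ref{prop:discard} applies, and it gives frames with fewer guards because $M/4>m'$.

Every component of $G$ is closed and forms a frame with no guards. It is therefore settled, and by Lemma~\ref{lem:settled} the algorithm outputs $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After normalization, $G$ is $sS_{t,t,t}$-free for some constants $s\geq 2$ and $t$. Apply Corollary~\ref{cor:packing} to the closed set $V(G)$ and the family of vertex sets of induced copies of $S_{t,t,t}$. The marked vertices form a set $D^*\in\cD_k$, for a constant $k$, that is safe for $V(G)$. The graph $G-D^*$ is $S_{t,t,t}$-free.

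We try every $D\in\cD_k$ for which $G-D$ is $S_{t,t,t}$-free. We take all isolated vertices of $G-D$, together with a lightest local solution for every other component, computed by Theorem~\ref{thm:single}. Among the sets so obtained, we return the lightest one that is a solution. By Lemma~\ref{lem:closed}, the choice $D=D^*$ produces $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $\cF$ contains some $H\in\cS$. In each case we apply Theorem~\ref{thm:main} to the graph named in the statement.

For \textsc{Weighted Set Cover}, the demands are the elements. We give each of them a weight larger than the total weight of all sets. If a cover exists, an optimum solution contains no element and is a lightest cover.

For the polynomial $\sum_vp_vz_v+\sum_ep_e\prod_{v\in e}z_v$, the demands are the nonlinear monomials. We give $e$ the weight $p_e$ and $v$ the weight $-p_v$, after clearing denominators. Solutions correspond bijectively to assignments: a solution consists of the variables equal to $0$ and the monomials equal to $1$. Its weight is the value of the polynomial minus $\sum_vp_v$.

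For \textsc{Weighted MaxSat}, the demands are the clauses, with their nonnegative weights, and the literals have weight $0$. Every assignment gives a solution, which consists of the true literals and the false clauses. Conversely, the literals of any solution extend to an assignment whose false clauses all belong to that solution. So the optimum is the minimum weight of falsified clauses. This also decides \textsc{Sat}.

Now suppose that $\cF\cap\cS=\emptyset$, and let $k$ exceed the number of vertices of every member of $\cF$. Consider a subcubic graph of girth more than $k$ in which the vertices of degree three are pairwise at distance more than $k$. All its induced subgraphs on at most $k$ vertices belong to $\cS$, so it is $\cF$-free.

\textsc{Vertex Cover} is \textsf{NP}-hard in cubic graphs, and subdividing an edge twice increases the optimum by exactly one~\cite{Poljak}. After subdividing every edge $2k$ times, we obtain an instance of \textsc{Set Cover} whose incidence graph is as above. The same instance is expressed by the polynomial $\sum_v(1-z_v)+(n+1)\sum_{uv}z_uz_v$, where $n$ is the number of vertices and $uv$ ranges over the edges.

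Finally, given an instance of \textsc{3-Sat}, replace each variable by a long cycle of implications between copies of it. Let different occurrences of the variable use copies that are more than $k$ apart on this cycle. Then replace each occurrence of a literal $\lambda$ by a fresh variable $y_1$, and add the implications $y_1\to y_2\to\dots\to y_k\to\lambda$ with further fresh variables. The new formula is equisatisfiable, and its literal--clause graph is as above.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that the approximate separators of~\cite{CMPPR} can be used for problems in which some vertices must be covered, and that this yields complete dichotomies for three such problems.

Our proof uses the fact that all vertices on the boundary of a closed set lie outside the solution. This is why a terminal can take over boundary vertices from older guards without inheriting any information about them. The property is lost in \textsc{Hypergraph 2-Colorability}, and in \textsc{Sat} when only the variable--clause graph is restricted, because boundary variables may then take either value. We do not settle these two problems for $H$-free incidence graphs with $H\in\cS$.

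The algorithm also reaches the same solution through many overlapping states, so it does not count solutions. Whether the counting versions of the problems in Theorem~\ref{thm:dichotomy} satisfy the same dichotomy is a question that we leave open.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\small

\bibitem{ACPRS} T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and P.~Seymour, Induced subgraphs of bounded treewidth and the container method, SODA 2021.

\bibitem{Alekseev} V.~E.~Alekseev, The effect of local constraints on the complexity of determination of the graph independence number, \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, 1982.

\bibitem{BMNP} R.~Bourneuf, J.~Masa\v{r}\'ikov\'a, W.~Nadara, and M.~Pilipczuk, Graphs with no long claws: An improved bound for the analog of the Gy\'arf\'as' path argument, MFCS 2025, arXiv:2501.13907.

\bibitem{BLT} N.~Bousquet, A.~Lagoutte, and S.~Thomass\'e, Clique versus independent set, \emph{European J. Combin.}, 2014.

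\bibitem{BCM} J.~Brault-Baron, F.~Capelli, and S.~Mengel, Understanding model counting for $\beta$-acyclic CNF-formulas, STACS 2015.

\bibitem{BHMPP} N.~Brettell, J.~Horsfield, A.~Munaro, G.~Paesani, and D.~Paulusma, Bounding the mim-width of hereditary graph classes, \emph{J. Graph Theory}, 2022.

\bibitem{CS} E.~Camby and O.~Schaudt, A new characterization of $P_k$-free graphs, \emph{Algorithmica}, 2016.

\bibitem{CDD} F.~Capelli, A.~Del~Pia, and S.~Di~Gregorio, A knowledge compilation take on binary polynomial optimization, preprint, 2023.

\bibitem{CMPPR} M.~Chudnovsky, R.~McCarty, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski, Sparse induced subgraphs in $P_6$-free graphs, SODA 2024, arXiv:2307.07330.

\bibitem{CR} M.~Chudnovsky and P.~Rz\k{a}\.zewski, Max Weight Independent Set in graphs with no long claws nor large induced bicliques, arXiv:2611.00411, 2026.

\bibitem{DD} A.~Del~Pia and S.~Di~Gregorio, On the complexity of binary polynomial optimization over acyclic hypergraphs, \emph{Algorithmica}, 2023.

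\bibitem{GLMPPR} P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski, Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time, STOC 2024, arXiv:2305.15738.

\bibitem{Gyarfas} A.~Gy\'arf\'as, Problems from the world surrounding perfect graphs, \emph{Zastos. Mat.}, 1987.

\bibitem{HS} S.~Hajebi and S.~Spirkl, preprint, arXiv:2605.01223, 2026.

\bibitem{HW} D.~Haussler and E.~Welzl, $\eps$-nets and simplex range queries, \emph{Discrete Comput. Geom.}, 1987.

\bibitem{HKS} A.~J.~Hoffman, A.~W.~J.~Kolen, and M.~Sakarovitch, Totally-balanced and greedy matrices, \emph{SIAM J. Algebraic Discrete Methods}, 1985.

\bibitem{JPP} M.~Johnson, G.~Paesani, and D.~Paulusma, Connected Vertex Cover for $(sP_1+P_5)$-free graphs, arXiv:1712.08362.

\bibitem{Lozin} V.~Lozin, Bipartite graphs without a skew star, \emph{Discrete Math.}, 2002.

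\bibitem{LP} V.~Lozin and C.~Purcell, Boundary properties of the satisfiability problems, \emph{Inform. Process. Lett.}, 2013.

\bibitem{LR} V.~Lozin and I.~Razgon, Tree-width dichotomy, \emph{European J. Combin.}, 2022.

\bibitem{MMNOPRS} K.~Majewski, T.~Masa\v{r}\'ik, J.~Novotn\'a, K.~Okrasa, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and M.~Soko{\l}owski, Max Weight Independent Set in graphs with no long claws: An analog of the Gy\'arf\'as' path argument, ICALP 2022, arXiv:2203.04836.

\bibitem{Matousek} J.~Matou\v{s}ek, Bounded VC-dimension implies a fractional Helly theorem, \emph{Discrete Comput. Geom.}, 2004.

\bibitem{PPR} M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski, Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths, SOSA 2021.

\bibitem{Poljak} S.~Poljak, A note on stable sets and colorings of graphs, \emph{Comment. Math. Univ. Carolinae}, 1974.

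\bibitem{RS} N.~Robertson and P.~Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B}, 1995.

\bibitem{STV} S.~H.~S{\ae}ther, J.~A.~Telle, and M.~Vatshelle, Solving \#SAT and MaxSAT by dynamic programming, \emph{J. Artificial Intelligence Res.}, 2015.

\bibitem{Scott} A.~D.~Scott, Induced trees in graphs of large chromatic number, \emph{J. Graph Theory}, 1997.

\end{thebibliography}
\end{document}
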